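\documentclass[10pt]{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb,times}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cone}{cone}

\title{The Hopf map and the orbit spaces of the $T^4$-action on the Grassmannian
$G_{4,2}$ and the projective space $\C P^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Buchstaber and Terzi\'c that
$G_{4,2}/T^4$ is homeomorphic to $S^5$. The Hopf map, applied to the three pairs of
complementary Pl\"ucker coordinates, divides out three of the four circles and turns the
Pl\"ucker relation into a linear equation. One more Hopf map divides out the last circle.
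The result is an explicit real-analytic map of $G_{4,2}$ onto $S^5$ whose fibres are the
orbits.

The same computation identifies the pair $(\C P^5/T^4, G_{4,2}/T^4)$ with
$(S^2\ast \C P^2, S^2\ast \C P^1)$, compatibly with the moment map, and it is valid over
the real numbers. We also recover the description of the singular points.
\footnote{keywords: Hopf map, Pl\"ucker coordinates, torus action, orbit space}
\end{abstract}

\tableofcontents

\section{Introduction}

The orbit space of the compact torus acting on a projective toric manifold is the moment
polytope. For a torus of smaller dimension the moment map does not separate the orbits, and
further invariants are needed. The first Grassmann manifold for which this happens is the
manifold $G_{4,2}$ of complex planes in $\C^4$, on which $T^4$ acts through the diagonal
matrices. It lies equivariantly in $\C P^5=P(\Lambda^2\C^4)$, and this pair of spaces is
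the subject of the present paper.

Buchstaber and Terzi\'c~\cite{BT} proved that $G_{4,2}/T^4\cong S^5$ and
$\C P^5/T^4\cong S^2\ast\C P^2$. They list the strata of the $(\C^*)^4$-action, follow the
parameters of the orbits from one stratum to another, and glue the pieces together. These
actions became basic examples in their theory of $(2n,k)$-manifolds~\cite{BT2}.

Other proofs have appeared since. Karshon and Tolman~\cite{KT} obtain the sphere from a
general theorem on Hamiltonian actions of complexity one. Their proof uses a trivialization
of the family of reduced spaces, taken from their classification of such actions. The work
closest to ours is that of S\"u\ss~\cite{S}, who treats all smooth quadrics. He writes an
even-dimensional quadric as $\sum z_iw_i=0$, with moment map $(|z_i|^2-|w_i|^2)_i$. He shows
that a fibre over the boundary of the polytope is one orbit, and that the ratios of the
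products $z_iw_i$ classify the orbits in a fibre over the interior. The fibres are then
assembled by a theorem of Goresky and MacPherson~\cite{GM}, which builds the orbit space
from the quotients of geometric invariant theory. That approach is developed further
in~\cite{SM}.

We use the same functions as S\"u\ss, but we keep the products $z_iw_i$ themselves instead
of their ratios. The pair $(|z_i|^2-|w_i|^2,\,2z_iw_i)$ is the Hopf map, and it describes
all orbits at once, degenerate or not. Thus there are no strata or fibres to glue. We prove
in this way that $G_{4,2}/T^4$ is homeomorphic to a subset of $\R^6$ which meets every ray
from the origin exactly once. The whole proof consists of Lemma~\ref{hopf},
Proposition~\ref{model} and Theorem~\ref{sphere}. It assumes only the Pl\"ucker embedding
and elementary facts on compact spaces. In the later sections we deduce the results
of~\cite{BT} on $\C P^5/T^4$, on the embedding of one orbit space in the other, and on the
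real case. For completeness we also treat the singular points. There the argument is a
local one, as in~\cite{BT}, and one assertion of that paper needs a correction
(Remark~\ref{smoothmap}).

The Hopf map has been used for related quotients before. Ayzenberg~\cite{A} starts his
proof of $\mathbb{H}P^2/T^3\cong S^5$ from the identification
$S^{11}/T^3=S^2\ast S^2\ast S^2$, which is our first step as well, and then divides by
$SO(3)$. Hausmann and Knutson~\cite{HK} apply the Hopf map to the rows of an orthonormal
$2$-frame, and so identify $G_{n,2}/T^n$ with a space of polygons in $\R^3$ up to rotation.
For $n=4$ this reduces the problem to Casson's theorem $S^8/SO(3)\cong S^5$, for which
see~\cite{KBCL} or~\cite{A}. When the Hopf map is applied to the Pl\"ucker coordinates
instead, the group which remains is a circle, and no second theorem is needed. This
observation and the resulting formula~\eqref{Psi} are the contribution of the paper; the
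homeomorphism types themselves are due to~\cite{BT}.

\section{Generalities on the Hopf map}

We write $T^1=\{s\in\C : |s|=1\}$. The following fact is used without further mention: a
continuous surjection from a compact space to a Hausdorff space is a quotient map. In
particular, if its fibres are the orbits of a group, then it induces a homeomorphism of the
orbit space onto the target. Recall also that the orbit space of a compact group acting on a
compact Hausdorff space is compact and Hausdorff.

The Hopf map is
\[
h:\C^2\to\R\times\C,\qquad h(a,b)=(|a|^2-|b|^2,\;2ab).
\]
We include the proof of its classical properties.

\begin{lem}\label{hopf}
The map $h$ is surjective, its fibres are the orbits $\{(sa,s^{-1}b) : s\in T^1\}$, and
$|h(a,b)|=|a|^2+|b|^2$.
\end{lem}

\begin{proof}
The last statement is the identity $(p-q)^2+4pq=(p+q)^2$. Given $(x,u)\in\R\times\C$, put
$\rho=\sqrt{x^2+|u|^2}$. The equation $h(a,b)=(x,u)$ is then equivalent to
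\[
|a|^2=\frac{\rho+x}{2},\qquad |b|^2=\frac{\rho-x}{2},\qquad 2ab=u.
\]
The first two equations prescribe $|a|$ and $|b|$, in such a way that $2|a||b|=|u|$. If
$u\neq0$, then $a$ is any number of the prescribed modulus and $b=u/(2a)$. If $u=0$, then one
of $a,b$ must vanish and the other is any number of the prescribed modulus. In both cases
the solutions form exactly one orbit.
\end{proof}

\section{Pl\"ucker coordinates and invariants of the action}

Let $P^{ij}$, $1\le i<j\le4$, be the homogeneous coordinates on $\C P^5$. An element
$t\in T^4$ multiplies $P^{ij}$ by $t_it_j$. We arrange the coordinates in complementary pairs
$(z_i,w_i)$ by putting
\[
(z_1,z_2,z_3)=(P^{12},P^{13},P^{14}),\qquad (w_1,w_2,w_3)=(P^{34},-P^{24},P^{23}).
\]
The Pl\"ucker embedding sends a plane to the $2\times2$ minors of a basis, and it identifies
$G_{4,2}$ equivariantly with the quadric
\begin{equation}\label{quadric}
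z_1w_1+z_2w_2+z_3w_3=0.
\end{equation}
After division of all six coordinates by $t_1$, the action of $t$ reads
\begin{equation}\label{action}
(z_i,w_i)\mapsto(s_iz_i,\;\lambda s_i^{-1}w_i),\qquad i=1,2,3,
\end{equation}
where $s=(t_2,t_3,t_4)$ and $\lambda=t_2t_3t_4/t_1$. Note that $(s,\lambda)$ runs over all of
$T^3\times T^1$.

We represent points of $\C P^5$ by unit vectors $(z,w)\in S^{11}$ and put
\begin{equation}\label{xu}
(x_i,u_i)=h(z_i,w_i)=(|z_i|^2-|w_i|^2,\;2z_iw_i),\qquad i=1,2,3.
\end{equation}
Consider the compact sets
\[
\Sigma=\Big\{(x,u)\in\R^3\times\C^3 : \sum_{i=1}^3\sqrt{x_i^2+|u_i|^2}=1\Big\},\qquad
\Sigma_0=\Sigma\cap\{u_1+u_2+u_3=0\},
\]
on which $T^1$ acts by $\lambda\cdot(x,u)=(x,\lambda u)$.

\begin{prop}\label{model}
The map~\eqref{xu} induces a homeomorphism $\C P^5/T^4\to\Sigma/T^1$, which takes
$G_{4,2}/T^4$ onto $\Sigma_0/T^1$.
\end{prop}

\begin{proof}
The linear maps~\eqref{action} form a group $K$. It contains the multiplication by any
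$\sigma\in T^1$: take $s_i=\sigma$ and $\lambda=\sigma^2$. Hence $\C P^5/T^4=S^{11}/K$. By
Lemma~\ref{hopf}, the map~\eqref{xu} sends $S^{11}$ onto $\Sigma$, and its fibres are the
orbits of the subgroup $\{\lambda=1\}$ of $K$. An arbitrary element $(s,\lambda)$ changes
$(x,u)$ to $(x,\lambda u)$. So the fibres of $S^{11}\to\Sigma/T^1$ are the orbits of $K$.
Finally, \eqref{quadric} is the equation $u_1+u_2+u_3=0$.
\end{proof}

\section{The orbit space $G_{4,2}/T^4$}

In the notation~\eqref{xu}, define $\Psi:G_{4,2}\to\R^4\times\C=\R^6$ by
\begin{equation}\label{Psi}
\Psi=\big(x_1,\;x_2,\;x_3,\;|u_1|^2-|u_2|^2,\;2u_1\bar u_2\big).
\end{equation}

\begin{thm}\label{sphere}
The map $\Psi$ does not vanish, and $\Psi/|\Psi|$ induces a homeomorphism
$G_{4,2}/T^4\to S^5$.
\end{thm}

\begin{proof}
On the plane $E=\{u\in\C^3 : u_1+u_2+u_3=0\}$ we take $u_1,u_2$ as coordinates. Let
\[
\psi:\R^3\times E\to\R^6,\qquad \psi(x,u)=(x,h(u_1,\bar u_2)).
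\]
Since $\bar\lambda=\lambda^{-1}$ for $\lambda\in T^1$, Lemma~\ref{hopf} shows that $\psi$ is
surjective and that its fibres are the $T^1$-orbits. So, by Proposition~\ref{model}, $\Psi$
induces a homeomorphism of $G_{4,2}/T^4$ onto $\psi(\Sigma_0)\subset\R^6-\{0\}$.

Any non-zero vector of $\R^6$ is $\psi(x,u)$ for some $(x,u)\neq0$. For $r>0$, its multiple
$r\psi(x,u)=\psi(rx,\sqrt r\,u)$ lies in $\psi(\Sigma_0)$ if and only if
\[
\sum_{i=1}^3\sqrt{r^2x_i^2+r|u_i|^2}=1.
\]
The left-hand side is continuous in $r$ and increases strictly from $0$ to $\infty$. Thus
every ray from the origin meets the compact set $\psi(\Sigma_0)$ exactly once, and the radial
projection $\psi(\Sigma_0)\to S^5$ is a homeomorphism.
\end{proof}

\section{The singular points of $G_{4,2}/T^4$}

Let $\pi:G_{4,2}\to X=G_{4,2}/T^4$ be the projection. A function $f$ on an open subset of
$X$ is called smooth if $f\circ\pi$ is smooth; this is the induced functional structure
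of~\cite{Br}. A point of $X$ is smooth if some neighbourhood of it, with this structure, is
isomorphic to an open subset of a Euclidean space. Otherwise it is singular. Below, discs and
cones are open.

\begin{thm}\label{singular}
Let $q\in X$. The orbit $\pi^{-1}(q)$ is a torus $T^k$ with $k\le3$, and:
\begin{itemize}
\item if $k=3$, then $q$ is smooth;
\item if $k\le2$, then $q$ is singular and has a neighbourhood
$D^k\times\cone(S^{7-2k}/T^{3-k})$, where $T^{3-k}$ acts on the sphere without fixed points.
For $k=2$ this is $D^2\times\cone(S^2)$.
\end{itemize}
\end{thm}

\begin{proof}
After a permutation of the coordinates of $\C^4$ we may assume that $z_1\ne0$ on the orbit.
In this proof we normalize by $z_1=1$. By~\eqref{quadric}, $\xi=(z_2,w_2,z_3,w_3)\in\C^4$ is
then a chart on $G_{4,2}$. By~\eqref{action}, the torus acts in this chart coordinatewise,
through the group
\[
\Gamma=\{\tau\in T^4 : \tau_1\tau_2=\tau_3\tau_4\}.
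\]
The projection of $\Gamma$ to any three coordinates is an isomorphism onto $T^3$.

Let $I$ be the set of those $i$ for which $\xi_i\neq0$ on the orbit; if there are four of
them, keep any three. The stabilizer of a point of the orbit is
$\Gamma_I=\{\tau\in\Gamma : \tau_i=1,\ i\in I\}$. So the orbit is $T^k$ with $k=|I|$, and
$\Gamma_I\cong T^{3-k}$. Write $\Gamma=\Gamma'\times\Gamma_I$, where $\Gamma'$ projects
isomorphically to the coordinates in $I$. Each point of the open set
$W=\{\xi_i\ne0,\ i\in I\}$ is moved into $V=\{\xi_i>0,\ i\in I\}$ by a unique element of
$\Gamma'$, which depends smoothly on the point. Hence $W\cong\Gamma'\times V$, and
\[
W/\Gamma\cong V/\Gamma_I=\R^k_{>0}\times(\C^{4-k}/\Gamma_I),
\]
together with the smooth functions. For $k=3$ this is an open subset of $\R^5$. For $k\le2$
every $\tau_j$, $j\notin I$, is non-trivial on $\Gamma_I$, and we obtain the stated
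neighbourhood.

Let $k=2$. The circle $\Gamma_I$ acts on $\C^2$ by $(s,s^{-1})$ or by $(s,s)$. Conjugating
one coordinate if necessary, we may assume that it sends $(a,b)$ to $(sa,s^{-1}b)$. Then
$S^3/\Gamma_I=S^2$ by Lemma~\ref{hopf}. Let $y_1,y_2$ be coordinates on $\R^2_{>0}$ centred at
$q$, and let $\mathfrak m$ be the ideal of germs of smooth functions vanishing at $q$. It
contains the six linearly independent functions
\begin{equation}\label{six}
y_1,\quad y_2,\quad |a|^2,\quad |b|^2,\quad \operatorname{Re}(ab),\quad\operatorname{Im}(ab).
\end{equation}
Every element of $\mathfrak m$ is even in $(a,b)$, so it is $O(\varepsilon^2)$ along each curve
$(\varepsilon^2y,\varepsilon a,\varepsilon b)$. Elements of $\mathfrak m^2$ are therefore
$O(\varepsilon^4)$ along these curves. A linear combination $f$ of the functions~\eqref{six}
takes there the values $\varepsilon^2f(y,a,b)$, so it lies in $\mathfrak m^2$ only if $f=0$.
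Thus $\dim\mathfrak m/\mathfrak m^2\ge6$. At a smooth point, by Taylor's formula,
$\dim\mathfrak m/\mathfrak m^2$ equals the dimension of the chart, and this is $5$ because the
points with $k=3$ are dense. So $q$ is singular.

Finally, the set of singular points is closed, and each point with $k\le1$ is a limit of
points with $k=2$.
\end{proof}

\begin{rem}\label{smoothmap}
Theorem~\ref{singular} shows that the structure induced on $S^5$ is not that of a smooth
manifold, as stated in~\cite{BT}. The October 2014 text of~\cite{BT} asserts in addition that
$\pi$ is not a smooth map for any smooth structure on $X$. This stronger assertion does not
hold, since $\Psi/|\Psi|$ is a real-analytic map to the standard sphere. What fails is that
some smooth invariant functions on $G_{4,2}$ do not come from smooth functions on that sphere.
\end{rem}

\section{The orbit space $\C P^5/T^4$ and the moment map}

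The moment map is given on unit vectors by $\mu=\sum|P^{ij}|^2\delta_{ij}$, where
$\delta_{ij}\in\R^4$ is the sum of the $i$-th and the $j$-th basis vectors. The convex hull of
the $\delta_{ij}$ is the octahedron $\Delta_{4,2}$, with centre $o=\frac12(1,1,1,1)$. The
vectors $v_i=\delta_{1,i+1}-o$ are orthonormal, and the coordinates $z_i$ and $w_i$ correspond
to the vertices $o+v_i$ and $o-v_i$. Hence $\mu=o+\sum x_iv_i$, and we may identify
\[
\mu=x,\qquad \Delta_{4,2}=\{x\in\R^3 : |x_1|+|x_2|+|x_3|\le1\}.
\]

For a compact Hausdorff space $Y$, let $\approx$ be the equivalence relation on
$\Delta_{4,2}\times Y$ which collapses $\{x\}\times Y$ to a point for each
$x\in\partial\Delta_{4,2}$. The map $(x,c,\tau)\mapsto(\tau x,c)$ from
$\partial\Delta_{4,2}\times Y\times[0,1]$ onto the quotient makes exactly the identifications
which define the join. Therefore
\begin{equation}\label{join}
(\Delta_{4,2}\times Y)/\!\approx\;\;\cong\;\partial\Delta_{4,2}\ast Y\;\cong\;S^2\ast Y.
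\end{equation}

\begin{thm}\label{projective}
The formula
\[
[z:w]\mapsto\big(\mu,\;(z_1w_1:z_2w_2:z_3w_3)\big),
\]
in which the second entry is arbitrary when all three products vanish, defines a homeomorphism
\[
\C P^5/T^4\to(\Delta_{4,2}\times\C P^2)/\!\approx\;\;\cong\;S^2\ast\C P^2.
\]
\end{thm}

\begin{proof}
We construct the inverse map. For $x\in\Delta_{4,2}$ and a unit vector $c\in\C^3$, the function
\[
r\mapsto\sum_{i=1}^3\sqrt{x_i^2+r^2|c_i|^2},\qquad r\ge0,
\]
is continuous and strictly increasing. It equals $\sum|x_i|\le1$ at $r=0$ and is at least $1$ at
$r=1$. So it takes the value $1$ at a unique $r=r(x,c)\in[0,1]$, and $r(x,c)=0$ if and only if
$x\in\partial\Delta_{4,2}$. The function $r(x,c)$ is bounded and has closed graph, so it is
continuous. It does not change when $c$ is multiplied by an element of $T^1$. We obtain a
continuous map
\[
\Delta_{4,2}\times\C P^2\to\Sigma/T^1,\qquad (x,[c])\mapsto[x,\;r(x,c)\,c].
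\]
If $(x,u)\in\Sigma$, then $x\in\Delta_{4,2}$, and $x\in\partial\Delta_{4,2}$ exactly when $u=0$.
The preimage of $[x,u]$ is the single point $(x,[u])$ if $u\ne0$, and it is $\{x\}\times\C P^2$ if
$u=0$. So the map is surjective and its fibres are the classes of $\approx$. It remains to apply
Proposition~\ref{model} and~\eqref{join}.
\end{proof}

\section{The embedding of $G_{4,2}/T^4$ in $\C P^5/T^4$}

Let $\C P^1\subset\C P^2$ be the line $c_1+c_2+c_3=0$.

\begin{cor}\label{pair}
The homeomorphism of Theorem~\ref{projective} takes $G_{4,2}/T^4$ onto
$(\Delta_{4,2}\times\C P^1)/\!\approx$. Thus the map of orbit spaces induced by the Pl\"ucker
embedding is the inclusion $S^2\ast\C P^1\subset S^2\ast\C P^2$.
\end{cor}

\begin{proof}
The point $(x,r(x,c)c)$ lies in $\Sigma_0$ if and only if $[c]\in\C P^1$ or
$x\in\partial\Delta_{4,2}$. In the second case $(x,[c])$ is equivalent to a point of
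$\Delta_{4,2}\times\C P^1$.
\end{proof}

\begin{rem}
In~\cite{BT} a generic plane is given by the matrix with rows $(1,0)$, $(0,1)$, $(a_1,a_3)$,
$(a_2,a_4)$, and it has the parameter $\kappa=a_1a_4/(a_2a_3)$. For this plane
$(u_1:u_2:u_3)=(\kappa-1:1:-\kappa)$. In the coordinates $(-u_3:u_2:-u_1)$ on $\C P^2$ our line is
therefore $\kappa\mapsto(\kappa:1:1-\kappa)$, which is the formula given there.
\end{rem}

\section{The real case}

The subgroup $\Z_2^4=\{\pm1\}^4\subset T^4$ acts on the real Grassmannian $G_{4,2}(\R)$ and on
$\R P^5$.

\begin{thm}\label{real}
\begin{enumerate}
\item The map $\Psi/|\Psi|$ induces a homeomorphism $G_{4,2}(\R)/\Z_2^4\to S^4$.
\item The formula of Theorem~\ref{projective} defines a homeomorphism
\[
\R P^5/\Z_2^4\to(\Delta_{4,2}\times\R P^2)/\!\approx\;\;\cong\;S^2\ast\R P^2,
\]
which takes $G_{4,2}(\R)/\Z_2^4$ onto $(\Delta_{4,2}\times\R P^1)/\!\approx\;\cong S^2\ast\R P^1$.
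\item An orbit in $G_{4,2}(\R)$ has $2^k$ points, where $k\le3$. For $k=3$ it is a smooth point of
the orbit space. For $k\le2$ it is a singular point, with a neighbourhood
$D^k\times\cone(S^{3-k}/\Z_2^{3-k})$, where $\Z_2^{3-k}$ acts on the sphere without fixed points.
\end{enumerate}
\end{thm}

\begin{proof}
Replace $\C$ by $\R$ and $T^1$ by $\{\pm1\}$ throughout. The proof of Lemma~\ref{hopf} applies to
$h:\R^2\to\R\times\R$, since real numbers of equal modulus differ by a sign. In~\eqref{action} the
pair $(s,\lambda)$ is still arbitrary, since $t_1=s_1s_2s_3/\lambda$. The proofs of
Proposition~\ref{model}, Theorems~\ref{sphere} and~\ref{projective} and Corollary~\ref{pair} now
apply word for word, with $S^5$ in place of $S^{11}$ and with $\psi$ taking values in $\R^5$. This
gives the first two statements.

In the proof of Theorem~\ref{singular} the local model becomes
$\R^k_{>0}\times(\R^{4-k}/\Z_2^{3-k})$. For $k=3$ it is open in $\R^4$. For $k=2$ the group acts by
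$(a,b)\mapsto(-a,-b)$, and the list~\eqref{six} becomes $y_1,y_2,a^2,b^2,ab$. The same argument
gives $\dim\mathfrak m/\mathfrak m^2\ge5>4$, so these points and their limits are singular.
\end{proof}

\begin{rem}
Complex conjugation on $G_{4,2}$ conjugates the last entry of~\eqref{Psi} and preserves the others.
So it acts on $G_{4,2}/T^4=S^5$ as a reflection, and $G_{4,2}(\R)/\Z_2^4=S^4$ is the fixed equator.
The map $G_{4,2}(\R)\to S^4$ is real-analytic, so Remark~\ref{smoothmap} applies to the real case too.
\end{rem}

\end{document}
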